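\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{Orbital counting for hyperconvex representations, without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bG}{\partial_\infty\Gamma}
\newcommand{\cG}{\overline{\Gamma}}
\newcommand{\U}{\mathscr U}
\newcommand{\Fl}{\mathscr F}
\newcommand{\XF}{\overline{X}_F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ta}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathcal O}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{cors}{Corollary}
\newtheorem{teo}{Theorem}[section]
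\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sambarino's counting and equidistribution theorem for the orbits of a Zariski-dense hyperconvex representation in Riemannian balls of the symmetric space. No mixing property is used. The asymptotic comes from one identity, expressing that a Patterson-Sullivan measure has mass one, and from the second order expansion of the pressure.
\end{abstract}

\section{Introduction}

The \emph{orbital counting problem} asks how many points of a discrete orbit lie in a large ball. We consider it in the symmetric space $X=G/K$ of a connected noncompact semisimple real algebraic group $G$, with an invariant Riemannian distance $d_X$ and origin $o=[K]$.

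For lattices the answer is due to Duke-Rudnick-Sarnak \cite{drs} and Eskin-McMullen \cite{em}. In infinite covolume and higher rank, Quint \cite{qschottky} treated Schottky groups and Thirion \cite{thesis} ping-pong groups. Sambarino \cite{orbital} then solved the problem for the following class, which by Labourie \cite{labourie} contains the Hitchin representations in $\PSL(d,\R)$.

Throughout, $M$ is a closed connected negatively curved manifold and $\G=\pi_1(M)$. We write $\Fl$ for the Furstenberg boundary of $X$, and call two points of $\Fl$ \emph{transverse} if they form a pair in the open $G$-orbit of $\Fl\times\Fl$.

\begin{defi}
A homomorphism $\rho:\G\to G$ is \emph{hyperconvex} when some equivariant H\"older map $\zeta:\bG\to\Fl$ sends distinct points to transverse points.
\end{defi}

Identify each point of $X$ with the probability measure on $\Fl$ preserved by its stabilizer. The closure of $X$ among probability measures is the Furstenberg compactification $\XF$, which contains $\Fl$ as the set of Dirac masses. Our purpose is a short proof of the main theorem of \cite{orbital}.

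\begin{teoA}[Sambarino \cite{orbital}; see Section \ref{s:count}]
If $\rho:\G\to G$ is hyperconvex and Zariski-dense, there are constants $h,c_\rho>0$ and finite measures $(\mu_p)_{p\in X}$ on $\Fl$, with $\mu_o$ of mass one, such that for all $p,q\in X$
$$c_\rho\,e^{-ht}\sum_{\g\in\G:\ d_X(p,\rho(\g)q)\leq t}\delta_{\rho(\g)q}\otimes\delta_{\rho(\g^{-1})p}\longrightarrow\mu_p\otimes\mu_q$$
weakly on $\XF\times\XF$, as $t\to\infty$.
\end{teoA}

\begin{cors}
The number of $\g\in\G$ with $d_X(o,\rho(\g)o)\leq t$ is asymptotic to $e^{ht}/c_\rho$.
\end{cors}

As in \cite{orbital}, $h$ is the norm of the growth form $\ta$ of $\rho(\G)$, and $(\mu_p)$ is the Patterson-Sullivan density of $\ta$.

The proofs of Theorem A known to us all go through local mixing of the Weyl chamber flow, which preserves an infinite measure. Sambarino describes this flow as an abelian extension of a reparametrized geodesic flow and codes it. He then applies Thirion's \cite{thirion} form of Babillot's \cite{babillot} multidimensional renewal theorem, whose aperiodicity hypothesis is supplied by Benoist's density theorem \cite{benoist}, and passes from mixing to counting by Roblin's method \cite{roblin}. The extensions by Chow-Sarkar \cite{cs}, Edwards-Lee-Oh \cite{elo,elo2} and Kim-Oh-Pan \cite{kop} also rest on local mixing. When the distance is replaced by a linear form of the Cartan projection, a flow with finite measure is enough, see Sambarino \cite{quantitative} and Canary-Zhang-Zhu-Zimmer \cite{czzz}. As stressed in \cite{kop}, a Riemannian ball requires in addition the distribution of the Cartan projections transversally to the growth direction.

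We obtain this distribution by letting the linear form move. Let $a:G\to\fa$ be the Cartan projection, and call a form $\psi\in\fa^*$ \emph{critical} if its pressure $P(\psi)$ vanishes (Section \ref{s:cocycles}). The form $\ta$ is the critical form of least norm. Denote by $\nu$ its Patterson-Sullivan measure on $\bG$, and put $\cG=\G\cup\bG$.

\begin{teoB}[Theorem \ref{t:renewal}]
Let $\rho$ be as in Theorem A. There is $\kappa>0$ such that, for all $T_n\to\infty$ and all critical forms $\psi_n\to\ta$,
$$\sum_{\g\in\G}e^{-\psi_n(a(\rho\g))}\,\delta_\g\otimes\delta_{\g^{-1}}\otimes\delta_{\ta(a(\rho\g))-T_n}\longrightarrow\kappa\,\nu\otimes\nu\otimes\Leb$$
vaguely on $\cG\times\cG\times\R$.
\end{teoB}

The proof is a compactness argument. A limit of these measures is quasi-invariant under $\G\times\G$, which determines it up to a factor. The factor is fixed by cutting the Patterson-Sullivan measure of $\psi_n$ into pieces indexed by $\G$ and adding their masses. The speed at which $\psi_n$ tends to $\ta$ plays no role. When $\psi_n-\ta$ has order $T_n^{-1/2}$, Theorem B computes the Laplace transform of the transverse distribution. This is Gaussian, and Theorem A follows.

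From dynamics we quote only two classical facts, which the proof in \cite{orbital} also relies on: Ledrappier's correspondence between cocycles, potentials and measures, and the basic properties of the pressure, including analyticity. We use no mixing, no local limit theorem, and neither Benoist's theorem nor the theory of the growth indicator. In particular the local mixing theorem of \cite{orbital} is bypassed, not reproved. The argument also covers Hitchin representations that are not Zariski-dense (Remark \ref{r:anosov}).

Several ideas are borrowed. Identifying subsequential limits by their invariance is the scheme of Feller's proof of the renewal theorem \cite[Chapter XI]{feller}. Proposition \ref{p:ergodic} is a form of the known ergodicity of horospherical foliations (Bowen-Marcus \cite{bm}, Roblin \cite{roblin}, Lee-Oh \cite{lo}). We prove it by magnifying at a density point, as in Sullivan \cite{sullivan}, and by using connectedness of the boundary, as in cross-ratio proofs of non-arithmeticity (see Dal'bo \cite{dalbo}). The description of $\ta$ by the pressure comes from Sambarino \cite{exponential}, following Quint. Reading a variance on the Hessian of a pressure is classical; see Cantrell-Pollicott \cite{cp} for counting in hyperbolic groups. Finally, the expansion of the norm in Section \ref{s:count} is the one used in \cite{thesis,orbital}, and Proposition \ref{p:gauss} corresponds to the first limit theorem of \cite{elo2}, deduced there from local mixing.

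Section \ref{s:cocycles} sets up H\"older cocycles and their Patterson-Sullivan measures. Section \ref{s:action} proves Theorem B for an abstract cocycle. Section \ref{s:reps} checks its hypotheses for hyperconvex representations, and Section \ref{s:count} deduces Theorem A.

\section{H\"older cocycles}\label{s:cocycles}

\subsubsection*{The boundary at infinity}

We refer to Bourdon \cite{bourdon} for this subsection. Rescale $M$ to have curvature at most $-1$, identify $\G$ with one of its orbits in the universal cover, and write $|\g|=d(e,\g)$. The boundary $\bG$ is a sphere of dimension at least $1$, on which $\G$ acts minimally. Right translations of $\G$ extend continuously to $\cG$, as the identity on $\bG$.

The Gromov product $(z|y)=\frac12(|z|+|y|-d(z,y))$ extends to a continuous map $\cG\times\cG\to[0,\infty]$, infinite exactly on the diagonal of $\bG$. The distance $e^{-(x|y)}$ defines the H\"older structure of $\bG$; its closed balls are denoted by $B(x,r)$. There is $\delta>0$ such that
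\begin{align}
(z|y)&\geq\min\{(z|x),(x|y)\}-\delta,\label{e:hyp}\\
(\g z|\g y)&=(z|y)+|\g|-(\g^{-1}|z)-(\g^{-1}|y)\label{e:move}
\end{align}
for $x,y,z\in\cG$ and $\g\in\G$. With $z=e$ one gets $(\g|\g y)=|\g|-(\g^{-1}|y)$. Hence $\g y\to x$ whenever $\g\to x\in\bG$ and $(\g^{-1}|y)$ stays bounded.

The space
$$\U=\{(z,y)\in\cG\times\bG:z\neq y\}$$
is exhausted by the compact sets $\U_R=\{(z,y):(z|y)\leq R\}$. The \emph{shadow} of $\g$ is
$$\Sh_R(\g)=\{\g y:(\g^{-1},y)\in\U_R\}=\{x\in\bG:(\g|x)\geq|\g|-R\}.$$

Let $D$ be the diameter of $M$. For each $x\in\bG$ fix a sequence $\g_0=e,\g_1,\g_2,\dots$ in $\G$, with $\g_n$ within $D$ of the point at time $n$ on the geodesic from $e$ to $x$. We call it the \emph{ray} to $x$. Both $|\g_n|$ and $(\g_n|x)$ are within $D$ of $n$, so (\ref{e:hyp}) gives
\begin{equation}\label{e:balls}
B(x,e^{-n})\subset\Sh_R(\g_n)\subset B(x,e^{2R-n})\qquad\text{for }R\geq2D+\delta.
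\end{equation}

\subsubsection*{Pressure and Patterson-Sullivan measures}

Let $V$ be a finite dimensional real vector space. A \emph{H\"older cocycle} is a map $\beta:\G\times\bG\to V$ with $\beta(g\g,x)=\beta(g,\g x)+\beta(\g,x)$, such that the maps $\beta(\g,\cdot)$ are H\"older with a common exponent. For $\g\neq e$ write $\g_+$ and $\g_-$ for its attracting and repelling points, $L(\g)$ for the length of its closed geodesic, and $\lambda(\g)=\beta(\g,\g_+)$ for its \emph{period}.

A \emph{Patterson-Sullivan measure} for $\psi\in V^*$ is a probability measure $\nu_\psi$ on $\bG$ such that
\begin{equation}\label{e:ps}
\int f\,d\nu_\psi=\int f(\g y)\,e^{-\psi(\beta(\g,y))}\,d\nu_\psi(y)
\end{equation}
for all $\g\in\G$ and all continuous $f$. By minimality it has full support.

\begin{teo}[Ledrappier {\cite[pages 102--106]{ledrappier}}]\label{t:ledrappier}
There is a H\"older map $F:T^1M\to V$ whose integral over the closed geodesic of each $\g\neq e$ is $\lambda(\g)$. Let $P(\psi)$ be the pressure of $-\psi\circ F$ for the geodesic flow. If $P(\psi)=0$, then $\psi$ has a Patterson-Sullivan measure.
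\end{teo}

\begin{teo}[Bowen, Ruelle; see \cite{pp,pps}]\label{t:pressure}
The function $P:V^*\to\R$ is convex and real analytic, $P(0)>0$, and
$$P(\psi)=\limsup_{R\to\infty}\frac1R\log\sum_{[\g]:\ R-1<L(\g)\leq R}e^{-\psi(\lambda(\g))},$$
where $[\g]$ runs over the nontrivial conjugacy classes of $\G$.
\end{teo}

We say that $\psi$ is \emph{critical} if $P(\psi)=0$.

\subsubsection*{Magnitudes}

The next definition isolates the relation between the Cartan projection and the Busemann cocycle. It is a variant of the framework of Blayac-Canary-Zhu-Zimmer \cite{bczz}.

\begin{defi}
A map $a:\G\to V$ is a \emph{magnitude} for $\beta$ if there is a continuous map $[\cdot,\cdot]:\U\to V$ such that, for all $\g\in\G$ and $y\in\bG$,
\begin{equation}\label{e:mag}
\beta(\g,y)=a(\g)+[\g^{-1},y].
\end{equation}
\end{defi}

In this case the formula $\beta(g,\g)=a(g\g)-a(\g)$ extends $\beta(g,\cdot)$ continuously to $\cG$. Indeed, if $\g\to x$ and $\g^{-1}\to z$ in $\bG$, then for $y\neq z$
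$$a(g\g)-a(\g)=\beta(g,\g y)+[\g^{-1},y]-[\g^{-1}g^{-1},y]\longrightarrow\beta(g,x).$$

Until the end of Section \ref{s:action} we fix a cocycle $\beta$ with a magnitude $a$, a critical form $\varphi$, and a Patterson-Sullivan measure $\nu$ for $\varphi$. We write
$$c=\varphi\circ\beta,\qquad\ell=\varphi\circ a,\qquad[\cdot,\cdot]_\varphi=\varphi\circ[\cdot,\cdot].$$
If $(\g_n)$ is the ray to $x$ and $t_n=c(\g_n,\g_n^{-1}x)$, then, uniformly in $x$ and $n$,
\begin{equation}\label{e:ray}
t_0=0,\qquad t_{n+1}-t_n=O(1),\qquad t_n=\ell(\g_n)+O(1).
\end{equation}
This holds because $\g_n^{-1}\g_{n+1}$ stays in a finite set and $(\g_n^{-1},\g_n^{-1}x)\in\U_{2D}$.

By (\ref{e:hyp}), the set $\{y\in\bG:(z|y)>R\}$ has diameter at most $e^{\delta-R}$. For large $R$ it therefore misses one of two fixed disjoint closed balls, and we can fix $R_0\geq2D+\delta$ with
\begin{equation}\label{e:R0}
\inf_{z\in\cG}\nu\{y:(z|y)\leq R_0\}>0.
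\end{equation}

\begin{lema}\label{l:zoom}
\begin{enumerate}
\item One has $\ell(\g)\to+\infty$ as $|\g|\to\infty$, and $\nu$ has no atoms.
\item Let $u$ be a bounded Borel function on $\bG$. For $\nu$-almost every $x$, the ray $(\g_n)$ to $x$ satisfies $u\circ\g_n\to u(x)$ in $L^1(\nu)$.
\end{enumerate}
\end{lema}

\begin{proof}
Equations (\ref{e:ps}) and (\ref{e:mag}) give, with constants depending only on $R$,
\begin{equation}\label{e:shadow}
\nu(\g A)\asymp e^{-\ell(\g)}\nu(A)\qquad\text{if }\{\g^{-1}\}\times A\subset\U_R.
\end{equation}
In particular $\nu(\Sh_R(\g))\asymp e^{-\ell(\g)}$ for $R\geq R_0$, which is Sullivan's shadow lemma.

Suppose that $g_n\to x$ and $g_n^{-1}\to z$ in $\bG$, with $\ell(g_n)$ bounded above. Take two disjoint closed balls not containing $z$. Along a subsequence one of them, say $A$, satisfies $x\notin g_nA$. Since $g_nA$ converges to $x$, we get $\nu(g_nA)\to0$, contradicting (\ref{e:shadow}). So $\ell\to+\infty$. Each point lies in the shadows along its ray, so there are no atoms.

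By (\ref{e:balls}), (\ref{e:ray}) and the shadow lemma, $\nu(B(x,e^{-n}))\asymp e^{-\ell(\g_n)}$ uniformly in $x$ and $n$, and $\nu$ is doubling. Lebesgue's differentiation theorem thus holds for $\nu$ \cite[Chapter 1]{heinonen}: for almost every $x$, the mean of $|u-u(x)|$ over $B(x,r)$ tends to $0$ with $r$. For such $x$ and any $R\geq R_0$, (\ref{e:balls}) and (\ref{e:shadow}) give
$$\int_{(\g_n^{-1}|y)\leq R}|u(\g_ny)-u(x)|\,d\nu(y)\leq C_R\,e^{\ell(\g_n)}\int_{B(x,e^{2R-n})}|u-u(x)|\,d\nu\longrightarrow0.$$
The remaining $y$ form a set of diameter at most $e^{\delta-R}$. As $\nu$ has no atoms, its measure is small for large $R$, uniformly in $n$.
\end{proof}

\section{The action of $\G$ on $\bG\times\R$}\label{s:action}

\subsubsection*{Ergodicity}

\begin{prop}\label{p:ergodic}
Let $f:\bG\times\R\to\R$ be bounded and Borel, with the functions $f(y,\cdot)$ equicontinuous. Assume that for $\nu$-almost every $y$
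$$f(gy,s+c(g,y))=f(y,s)\qquad\text{for all }g\in\G,\ s\in\R.$$
Then there is a constant to which $f(y,\cdot)$ is equal for almost every $y$.
\end{prop}

\begin{proof}
Almost every $x$ satisfies the conclusion of Lemma \ref{l:zoom} for all the functions $f(\cdot,s)$ with $s$ rational. Fix such an $x$, with ray $(\g_n)$, and put $u=f(x,\cdot)$. Along a subsequence, $\g_n^{-1}$ tends to some $z\in\bG$, and for almost every $y$ the functions $f(\g_ny,\cdot)$ tend to $u$ on $\mathbb Q$, hence locally uniformly. Put $b(y)=[z,y]_\varphi$. For almost every $y$ and all $s$,
\begin{equation}\label{e:zoom}
f(y,s-\ell(\g_n))=f(\g_ny,s+[\g_n^{-1},y]_\varphi)\longrightarrow u(s+b(y)).
\end{equation}
The left side has the same invariance in $(y,s)$ as $f$, and so does the limit. Therefore, for every $g\in\G$, the function $u$ is invariant under translation by
$$\tau_g(y)=c(g,y)+b(gy)-b(y).$$
This holds for almost every $y$, and by continuity for all $y\notin\{z,g^{-1}z\}$.

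Suppose that $u$ is not constant. The translations preserving it then form a discrete group. A sphere minus two points has at most two components, so $\tau_g$ takes at most two values. Choosing $g$ with $gz\neq z$ and letting $y\to z$, we see that $b$ is bounded near $z$. Hence $|b|\leq C$ everywhere. It follows that, for every $g$, the interval $c(g,\bG)$ has length at most $8C$. But this interval contains a nonpositive number, since $\int e^{-c(g,y)}d\nu(y)=1$, and it contains a number $\ell(g)+O(1)$ by (\ref{e:mag}) and (\ref{e:R0}). This contradicts $\ell\to+\infty$.

Thus $f(x,\cdot)$ is constant for almost every $x$. Applying (\ref{e:zoom}) for a single $x$ shows that almost all these constants are equal.
\end{proof}

\begin{cor}\label{c:unique}
A critical form $\psi$ has only one Patterson-Sullivan measure $\nu_\psi$, and $\nu_\psi\to\nu$ weakly as $\psi\to\varphi$.
\end{cor}

\begin{proof}
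The average $\nu''$ of two such measures $\nu,\nu'$ is a third one, and $d\nu/d\nu''$ is bounded and $\G$-invariant. It is constant by Proposition \ref{p:ergodic}, so $\nu=\nu'$. Continuity follows, because (\ref{e:ps}) passes to weak limits.
\end{proof}

\subsubsection*{A partition of unity}

\begin{lema}\label{l:partition}
There are continuous functions $\Phi_\psi\geq0$ on $\cG\times\R$, indexed by the critical forms and supported in a common compact set, with the following properties.
\begin{enumerate}
\item $\Phi_\varphi>0$ on $\cG\times[0,1]$, and $\Phi_\psi\to\Phi_\varphi$ uniformly as $\psi\to\varphi$.
\item For $f\in C(\cG)$ and $T\geq0$,
\begin{equation}\label{e:mass}
\sum_{\g\in\G}e^{-\psi(a(\g))}f(\g)\,\Phi_\psi(\g^{-1},\ell(\g)-T)=\int f\,d\nu_\psi+o(1).
\end{equation}
The error tends to $0$ as $T\to\infty$, uniformly in $\psi$, and it vanishes when $f=1$.
\end{enumerate}
\end{lema}

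\begin{proof}
Let $\G$ act on $\U\times\R$ by $g(z,y,s)=(gz,gy,s+c(g,y))$. This action is proper (compare \cite{quantitative}). Indeed, suppose that $(z,y)$ and $(gz,gy)$ lie in $\U_R$. By (\ref{e:hyp}), one of $(g^{-1}|y)$ and $(g^{-1}|z)$ is at most $R+\delta$. In the first case $c(g,y)=\ell(g)+O(1)$. In the second case (\ref{e:move}) gives $(g|gy)\leq2R+\delta$, so $-c(g,y)=c(g^{-1},gy)=\ell(g^{-1})+O(1)$. In both cases $|c(g,y)|\to\infty$ with $|g|$.

Let $x\in\bG$, with ray $(\g_n)$, and let $T\geq0$. By (\ref{e:ray}) and Lemma \ref{l:zoom}, some $t_n$ is within a uniform constant $C$ of $T$. Then $\g_n^{-1}(e,x,T)=(\g_n^{-1},\g_n^{-1}x,T-t_n)$ belongs to the compact set $Z=\U_{R_0}\times[-C,C]$. We enlarge $C$ so that $|[\cdot,\cdot]_\varphi|\leq C-1$ on $\U_{R_0}$. Choose $\chi_0\geq0$ in $C_c(\U\times\R)$ equal to $1$ on $Z$, and put
$$\chi=\chi_0\Big/\max\Big\{1,\sum_{g\in\G}\chi_0\circ g\Big\}.$$
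By properness $\chi$ is continuous and positive on $Z$. Moreover
\begin{equation}\label{e:one}
\sum_{\g\in\G}\chi(\g^{-1}(e,x,T))=1\qquad\text{for all }x\in\bG,\ T\geq0.
\end{equation}

Define
$$\Phi_\psi(z,s)=\int\chi(z,y,-s-[z,y]_\varphi)\,e^{-\psi([z,y])}\,d\nu_\psi(y).$$
The integrand is continuous and vanishes for $(z,y,s)$ outside a fixed compact subset of $\U\times\R$. So the first property follows from (\ref{e:R0}) and Corollary \ref{c:unique}.

Now integrate (\ref{e:one}) against $f\,d\nu_\psi$, and substitute $x=\g y$ in the term of index $\g$. By (\ref{e:ps}) and (\ref{e:mag}), $\int f\,d\nu_\psi$ equals
$$\sum_{\g\in\G}e^{-\psi(a(\g))}\int f(\g y)\,\chi(\g^{-1},y,T-\ell(\g)-[\g^{-1},y]_\varphi)\,e^{-\psi([\g^{-1},y])}\,d\nu_\psi(y).$$
For $f=1$ this is (\ref{e:mass}). In general, replacing $f(\g y)$ by $f(\g)$ changes the sum by at most $\sup|f(\g y)-f(\g)|$, taken over the pairs $(\g,y)$ that contribute. For these pairs $(\g^{-1}|y)$ and $\ell(\g)-T$ are bounded, so the supremum tends to $0$ as $T\to\infty$.
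\end{proof}

With $\psi=\varphi$ and $f=1$, the lemma bounds the number of $\g$ with $T\leq\ell(\g)\leq T+1$ by a constant times $e^T$. Hence
\begin{equation}\label{e:upper}
\#\{\g\in\G:\ell(\g)\leq T\}=O(e^T)\qquad\text{for }T\geq0.
\end{equation}

\subsubsection*{A renewal theorem with moving weights}

\begin{teo}\label{t:renewal}
Assume that a linear involution $\ii$ of $V$ satisfies $\varphi\circ\ii=\varphi$ and $a(\g^{-1})=\ii a(\g)$ for all $\g$. Define $\kappa>0$ by $\kappa^{-1}=\iint\Phi_\varphi(z,s)\,d\nu(z)\,ds$. If $T_n\to\infty$ and $\psi_n\to\varphi$ are critical forms, then
$$m_n=\sum_{\g\in\G}e^{-\psi_n(a(\g))}\,\delta_\g\otimes\delta_{\g^{-1}}\otimes\delta_{\ell(\g)-T_n}$$
converges vaguely on $\cG\times\cG\times\R$ to $\kappa\,\nu\otimes\nu\otimes\Leb$.
\end{teo}

\begin{proof}
Apply Lemma \ref{l:partition} with $T=T_n+t$. It shows first that the $m_n$ are uniformly bounded on compact sets, so it suffices to identify a subsequential limit $m$. Such a limit is carried by $\bG\times\bG\times\R$, since $\ell(\g)-T_n\to-\infty$ for each $\g$. The lemma also gives
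\begin{equation}\label{e:marginal}
\int f(x)\,\Phi_\varphi(z,s-t)\,dm(x,z,s)=\int f\,d\nu\qquad\text{for all }f\in C(\cG),\ t\in\R.
\end{equation}

Reindex the sum defining $m_n$ by $\g\mapsto g\g$, or by $\g\mapsto\g g^{-1}$. This adds $\beta(g,\g)$, respectively $\ii\beta(g,\g^{-1})$, to $a(\g)$. These increments are continuous on $\cG$, and $\psi_n\to\varphi$. In the limit, for every compactly supported continuous $\phi$,
\begin{align}
\int\phi\,dm&=\int\phi(gx,z,s+c(g,x))\,e^{-c(g,x)}\,dm(x,z,s)\label{e:left}\\
&=\int\phi(x,gz,s+c(g,z))\,e^{-c(g,z)}\,dm(x,z,s).\label{e:right}
\end{align}

By (\ref{e:marginal}) there is $C$ with $m(A\times\bG\times[t,t+1])\leq C\nu(A)$ for all Borel sets $A$ and all $t$. We can thus disintegrate $m=\int\delta_x\otimes m_x\,d\nu(x)$, where each $m_x$ gives mass at most $C$ to the sets $\bG\times[k,k+1]$, $k\in\mathbb Z$. Comparing (\ref{e:left}) with (\ref{e:ps}) shows that, for almost every $x$, the measure $m_{gx}$ is the image of $m_x$ under $(z,s)\mapsto(z,s+c(g,x))$. Hence, for $\phi\in C_c(\bG\times\R)$, the function
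$$(x,t)\mapsto\int\phi(z,s-t)\,dm_x(z,s)$$
satisfies the hypotheses of Proposition \ref{p:ergodic}, and is constant. So almost all the $m_x$ equal one translation invariant measure. That is, $m=\nu\otimes\nu'\otimes\Leb$ for a finite measure $\nu'$ on $\bG$.

By (\ref{e:right}), $\nu'$ satisfies (\ref{e:ps}) for $\varphi$, so it is a multiple of $\nu$ by Corollary \ref{c:unique}. Equation (\ref{e:marginal}) with $f=1$ shows that the multiple is $\kappa$.
\end{proof}

\section{Hyperconvex representations and the Cartan projection}\label{s:reps}

Fix compatible decompositions $G=K\exp(\fa^+)K=K\exp(\fa)N$. The Cartan projection $a:G\to\fa^+$ is given by $g\in K\exp(a(g))K$. The Busemann cocycle $\sigma:G\times\Fl\to\fa$ is given by $gk\in K\exp(\sigma(g,[k]))N$ for $k\in K$. The metric of $X$ induces a scalar product on $\fa$ for which $d_X(go,g'o)=\|a(g^{-1}g')\|$. The opposition involution $\ii$ is a linear isometry of $\fa$ with $a(g^{-1})=\ii a(g)$.

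\begin{prop}[Tits \cite{tits}; see {\cite[Section 6]{qps}} or {\cite[Chapter 6]{bq}}]\label{p:tits}
For each simple root $\alpha$ there are an irreducible algebraic representation $\Lambda_\alpha:G\to\GL(V_\alpha)$, a Euclidean norm on $V_\alpha$, and smooth equivariant maps $\xi_\alpha:\Fl\to\PP(V_\alpha)$ and $\eta_\alpha:\Fl\to\PP(V_\alpha^*)$, such that:
\begin{enumerate}
\item The highest weights $\omega_\alpha$ form a basis of $\fa^*$, and for a unit vector $v\in\xi_\alpha(\sx)$,
$$\omega_\alpha(a(g))=\log\|\Lambda_\alpha(g)\|,\qquad\omega_\alpha(\sigma(g,\sx))=\log\|\Lambda_\alpha(g)v\|.$$
\item The product of the maps $\xi_\alpha$ is injective. The forms in $\eta_\alpha(\sx)$ vanish on $\xi_\alpha(\sx)$, and the nonzero ones do not vanish on $\xi_\alpha(\sy)$ if $\sy$ is transverse to $\sx$.
\end{enumerate}
\end{prop}

\subsubsection*{The cocycle of $\rho$}

From now on $\rho$ is hyperconvex and Zariski-dense. We take $V=\fa$ and
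$$\beta(\g,x)=\sigma(\rho(\g),\zeta(x)),\qquad a(\g)=a(\rho(\g)).$$
Then $\beta$ is a H\"older cocycle, because $\sigma$ is smooth. The contraction properties below are well known, see Guichard-Wienhard \cite{gw} and Sambarino \cite{quantitative}. We include the proof.

\begin{lema}\label{l:cartan}
The map $a$ is a magnitude for $\beta$. Moreover, if $\g\to x$ and $\g^{-1}\to z$ in $\bG$, then $\rho(\g)q\to\zeta(x)$ in $\XF$ for every $q\in X$, and for all $g,g'\in G$
$$a(g^{-1}\rho(\g)g')-a(\g)\longrightarrow\sigma(g^{-1},\zeta(x))+\ii\sigma(g'^{-1},\zeta(z)).$$
\end{lema}

\begin{proof}
Fix $\alpha$ and write $\Lambda=\Lambda_\alpha$. Let $v_y\in\xi_\alpha(\zeta(y))$ and $\theta_y\in\eta_\alpha(\zeta(y))$ be unit vectors. Let $A$ be a limit point of $\Lambda(\rho\g)/\|\Lambda(\rho\g)\|$ as $\g\to x$ and $\g^{-1}\to z$.

By Zariski density $\Lambda\circ\rho$ is irreducible, so the vectors $v_y$ span $V_\alpha$. By continuity those with $y\neq z$ already do. For such $y$ we have $\g y\to x$, hence $Av_y\in\R v_x$. So the image of $A$ is $\R v_x$. The transpose of $\Lambda(\rho\g)$ sends $\R\theta_y$ to $\R\theta_{\g^{-1}y}$, so by the same argument the transpose of $A$ has image $\R\theta_z$. Therefore
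\begin{equation}\label{e:rankone}
Av=\pm\theta_z(v)\,v_x\qquad\text{for all }v\in V_\alpha.
\end{equation}

The three statements follow from (\ref{e:rankone}) and Proposition \ref{p:tits}. First, setting $\omega_\alpha([z,y])=\log|\theta_z(v_y)|$ for all $\alpha$ extends $[\g^{-1},y]=\beta(\g,y)-a(\g)$ continuously to $\U$. These logarithms are finite by transversality.

Second, $\rho(\g)\sy\to\zeta(x)$ for every $\sy\in\Fl$ transverse to $\zeta(z)$. Such $\sy$ form the open Bruhat cell, which has full mass for the smooth measure representing $q$. Thus $\rho(\g)q\to\zeta(x)$.

Third, $\|\Lambda(g^{-1})A\|=\|\Lambda(g^{-1})v_x\|$ gives the last formula when $g'=e$. Taking inverses gives it when $g=e$. The general case follows because $\|BAB'\|=\|BA\|\,\|AB'\|$ when $A$ has rank one and norm one.
\end{proof}

\subsubsection*{The growth form}

\begin{lema}\label{l:negative}
The function $P$ satisfies $P(\psi\circ\ii)=P(\psi)$ and takes negative values.
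\end{lema}

\begin{proof}
For $\g\neq e$, the sequence $n\lambda(\g)-a(\g^n)=[\g^{-n},\g_+]$ is bounded. So $\lambda(\g)=\lim a(\g^n)/n$ and $\lambda(\g^{-1})=\ii\lambda(\g)$. The symmetry now follows from Theorem \ref{t:pressure}.

Fix $\alpha$ and put $\psi_0=2(\omega_\alpha+\omega_\alpha\circ\ii)$. For the sine distance on $\PP(V_\alpha)$, the map $\Lambda_\alpha(g^{-1})$ is Lipschitz with constant $\|\Lambda_\alpha(g)\|^2\|\Lambda_\alpha(g^{-1})\|^2=e^{\psi_0(a(g))}$. The map $\xi_\alpha\circ\zeta$ is injective by transversality, and H\"older with some exponent $\eps>0$. Take distinct points $y,y'\neq\g_-$. By (\ref{e:move}), $(\g^ny|\g^ny')=|\g^n|+O(1)$ as $n\to\infty$. Hence, with $C$ independent of $n$,
$$0<d(\xi_\alpha\zeta(y),\xi_\alpha\zeta(y'))\leq Ce^{\psi_0(a(\g^n))-\eps|\g^n|}.$$
It follows that $\psi_0(\lambda(\g))\geq\eps L(\g)$. By Theorem \ref{t:pressure}, $P(t\psi_0)\leq P(0)-t\eps$ for $t>0$.
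\end{proof}

The closed convex set $\{P\leq0\}$ is thus nonempty and $\ii$-invariant, and it does not contain $0$. Let $\ta$ be its point of least norm, and put
$$h=\|\ta\|>0,\qquad H=\ker\ta.$$
Then $\ta$ is critical and $\ta\circ\ii=\ta$. So Theorem \ref{t:renewal} applies with $\varphi=\ta$, which proves Theorem B. We check in Remark \ref{r:growth} that $\ta$ is the growth form as defined in \cite{orbital}.

\begin{lema}\label{l:taylor}
There is a quadratic form $Q\geq0$ on $H$ such that, for each small $v\in H$, there is a critical form
$$\psi_v=\Big(1+\tfrac12Q(v)+O(\|v\|^3)\Big)\ta-\langle v,\cdot\rangle.$$
\end{lema}

\begin{proof}
The convex function $P$ is not minimal at $\ta$, so $dP_\ta\neq0$ and $\{P=0\}$ is an analytic hypersurface near $\ta$. By the choice of $\ta$, it lies in the half-space $\langle\psi-\ta,\ta\rangle\geq0$. Near $\ta$ it is therefore a graph $\{(1+r(v))\ta-\langle v,\cdot\rangle\}$ over $v\in H$, with $r$ analytic, $r\geq0$ and $r(0)=0$. Let $Q$ be the Hessian of $r$ at $0$.
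\end{proof}

\section{The orbital counting problem}\label{s:count}

\subsubsection*{The transverse distribution}

We keep the notation of Section \ref{s:action}, with $\varphi=\ta$. Let $v^\perp$ be the orthogonal projection of $v\in\fa$ on $H$. Let $\mathcal N$ be the centered Gaussian law on $H$ with Laplace transform $e^{Q/2}$; it is allowed to be degenerate. On $Y=\cG\times\cG\times\R\times H$, with coordinates $(x,z,s,w)$, consider the measures
$$n_T=e^{-T}\sum_{\g\in\G}\delta_{y_T(\g)},\qquad y_T(\g)=\Big(\g,\ \g^{-1},\ \ell(\g)-T,\ \frac{a(\g)^\perp}{\sqrt T}\Big),$$
and $n_\infty=\kappa\,\nu\otimes\nu\otimes e^sds\otimes\mathcal N$.

\begin{prop}\label{p:gauss}
For every $C\in\R$, the restrictions of $n_T$ to $\{s\leq C\}$ converge as $T\to\infty$ to the restriction of $n_\infty$, against all bounded continuous functions.
\end{prop}

\begin{proof}
Fix $v\in H$. Let $s$ and $w$ be the last two coordinates of $y_T(\g)$. Lemma \ref{l:taylor} gives
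$$\psi_{v/\sqrt T}(a(\g))=T+s+\tfrac12Q(v)-\langle v,w\rangle+o(1),$$
uniformly for bounded $s$ and arbitrary $w$. Apply Theorem \ref{t:renewal} to the forms $\psi_{v/\sqrt T}$. For $\phi\geq0$ in $C_c(\cG\times\cG\times\R)$, it yields
$$\int\phi(x,z,s)\,e^{\langle v,w\rangle}\,dn_T\longrightarrow e^{Q(v)/2}\int\phi(x,z,s)\,dn_\infty.$$
If the Laplace transforms of finite measures on $H$ converge everywhere to $ke^{Q/2}$, with $k\geq0$, then the measures converge weakly to $k\mathcal N$. This is the continuity theorem of Curtiss \cite{curtiss}, combined with the Cram\'er-Wold device. Hence
$$\int\phi(x,z,s)u(w)\,dn_T\longrightarrow\int\phi(x,z,s)u(w)\,dn_\infty$$
for every bounded continuous $u$ on $H$.

So $n_T\to n_\infty$ vaguely, and the masses of the slabs $\{-R\leq s\leq C\}$ converge. Finally, $\limsup_Tn_T\{s\leq-R\}=O(e^{-R})$ by (\ref{e:upper}). Thus the total masses of $\{s\leq C\}$ converge as well, which proves the proposition.
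\end{proof}

\subsubsection*{The main theorem}

Put $\mu_o=\zeta_*\nu$, and for $p=go$ put $d\mu_p=e^{-\ta(\sigma(g^{-1},\cdot))}d\mu_o$. This is the $\ta$-Patterson-Sullivan density of $\rho(\G)$ on $\zeta(\bG)$. Define $c_\rho>0$ by
$$c_\rho^{-1}=\kappa\int_He^{-h^2\|w\|^2/2}\,d\mathcal N(w)=\frac{\kappa}{\sqrt{\det(1+h^2Q)}}.$$

\begin{proof}[Proof of Theorem A]
Write $p=go$, $q=g'o$ and $T=ht$. The vector $v_\g=a(g^{-1}\rho(\g)g')$ has norm $d_X(p,\rho(\g)q)$, so we are summing over the $\g$ with $h\|v_\g\|\leq T$. Let $b$ be a continuous function on $\cG\times\cG$ such that
$$b(x,z)=\ta(\sigma(g^{-1},\zeta(x)))+\ta(\sigma(g'^{-1},\zeta(z)))\qquad\text{for }x,z\in\bG.$$
By Lemma \ref{l:cartan}, $v_\g-a(\g)$ is bounded and $\ta(v_\g)=\ell(\g)+b(\g,\g^{-1})+o(1)$ as $|\g|\to\infty$. Define on $Y$ the function
$$\Psi(x,z,s,w)=s+b(x,z)+\tfrac12h^2\|w\|^2.$$
As $T\to\infty$, uniformly for $y_T(\g)$ in a compact set,
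\begin{equation}\label{e:norm}
h\|v_\g\|=\sqrt{\ta(v_\g)^2+h^2\|v_\g^\perp\|^2}=T+\Psi(y_T(\g))+o(1).
\end{equation}

We may replace the condition $h\|v_\g\|\leq T$ by $\Psi(y_T(\g))\leq0$. Indeed, since $\ta(v_\g)\leq h\|v_\g\|$, each of them forces $y_T(\g)$ into $\{s\leq C\}$, for a fixed $C$. Given $\eps>0$, Proposition \ref{p:gauss} provides a compact set carrying all but $\eps$ of the $n_T$-mass of $\{s\leq C\}$, for large $T$. On this compact set, by (\ref{e:norm}), the two conditions eventually differ only where $|\Psi|\leq\eps$. And $n_\infty\{|\Psi|\leq\eps\}=O(\eps)$.

Let $f\in C(\XF\times\XF)$. By Lemma \ref{l:cartan}, the function $(\g,\g')\mapsto f(\rho(\g)q,\rho(\g')p)$ extends continuously to $\cG\times\cG$, with value $f(\zeta(x),\zeta(z))$ for $x,z\in\bG$. Since $n_\infty\{\Psi=0\}=0$, Proposition \ref{p:gauss} gives
$$e^{-T}\sum_{h\|v_\g\|\leq T}f(\rho(\g)q,\rho(\g^{-1})p)\longrightarrow\int_{\{\Psi\leq0\}}f(\zeta(x),\zeta(z))\,dn_\infty.$$
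Integrating $e^s\,ds$ first, the right side becomes
$$\kappa\int_He^{-h^2\|w\|^2/2}\,d\mathcal N(w)\iint f(\zeta(x),\zeta(z))\,e^{-b(x,z)}\,d\nu(x)\,d\nu(z),$$
which is $c_\rho^{-1}\int f\,d(\mu_p\otimes\mu_q)$.
\end{proof}

\begin{obs}\label{r:growth}
In \cite{orbital}, the growth form is the element of least norm in the convex set of linear forms that dominate Quint's growth indicator \cite{qgrowth}. The bound (\ref{e:upper}) shows that $\ta$ belongs to this set. Covering $\fa-\{0\}$ by finitely many small cones shows that every form in the set has norm at least the exponential growth rate of the orbit. By Theorem A this rate is $h=\|\ta\|$. So the two definitions agree.
\end{obs}

\begin{obs}\label{r:anosov}
Zariski density served only to prove (\ref{e:rankone}). Suppose instead that $\rho(\g)\sy\to\zeta(x)$ for every $\sy$ transverse to $\zeta(z)$, whenever $\g\to x$ and $\g^{-1}\to z$. The flags transverse to a given one are dense in $\Fl$, so their images under $\xi_\alpha$ and $\eta_\alpha$ span $V_\alpha$ and $V_\alpha^*$, and (\ref{e:rankone}) follows as before. This hypothesis holds when $\rho$ is Anosov for a minimal parabolic subgroup, see Kapovich-Leeb-Porti \cite{klp}. Theorem A is therefore valid for all such representations of $\G$, and in particular for every Hitchin representation.
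\end{obs}

\end{document}
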